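# Finite-t and target mass corrections to deeply virtual meson production: hard amplitude and soft overlap

Claude

*Autonomous unpublished manuscript*

**Abstract.** We calculate the corrections of order $t/Q^2$ and $m_N^2/Q^2$ to the longitudinal amplitude for hard meson electroproduction. The calculation is at order $\alpha_s$, for flavor-nonsinglet exchange and an arbitrary twist-two meson distribution amplitude. The transverse momenta of on-shell target quarks cancel exactly, so that the whole correction comes from quark-antiquark-gluon operators. We obtain their hard kernel and express its kinematic part in closed form through twist-two skewed distributions. The result has a double logarithmic end-point divergence: in contrast to Compton scattering, collinear factorization fails at the first finite-$t$ correction. For neutral vector mesons, the combination of skewed distributions that multiplies the divergence also determines the soft overlap term of order $\alpha_s^0$ in a light-cone sum rule. The kinematic expansion of this term terminates, and we give it exactly in $t$ and $m_N^2$.

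## I. Introduction

Hard exclusive electroproduction of photons and mesons gives access to the skewed, or generalized, parton distributions (GPDs) of the nucleon. For mesons, factorization holds at leading power when the photon is longitudinal [1]. The pion amplitude is now known at this power through two loops [2]. The available values of $Q^2$ are moderate, however, and imaging the nucleon requires a sizable range in $t$. Power corrections therefore cannot be ignored.

Vanderhaeghen, Guichon and Guidal [3] estimated two such corrections. They kept intrinsic transverse momenta in the hard propagators, with Gaussian distributions. They also modelled the soft overlap mechanism in the region $|x|\le\xi$, leaving the region $|x|>\xi$ open. Transverse momentum models were developed further in Ref. [4], and renormalon estimates were given in Ref. [5]. End-point divergences are known in the twist-three amplitudes for transverse photons [6]. A leading-twist sum rule for the soft part of the exclusive Drell-Yan amplitude was given in Ref. [7].

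For deeply virtual Compton scattering (DVCS), the corrections in $t/Q^2$ and $m_N^2/Q^2$ no longer need a model. Braun and Manashov [8] defined these *kinematic* corrections as the contribution of total derivatives of twist-two operators. They have been calculated to twist four [9] and twist six [10,11], and they factorize. To our knowledge the corresponding calculation for meson production has not been done. We carry it out here, using the definition of Ref. [8] and the choice of frame of Ref. [9].

Section II fixes the notation. In Section III we show that the leading order amplitude does not depend on the transverse momenta of on-shell target quarks. In Section IV we calculate the three-parton amplitude, its kinematic part and the soft overlap term. The results are expressed through GPDs and discussed in Section V, and we conclude in Section VI.

## II. Kinematics and skewed parton distributions

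### A. Preliminary: frame and conventions

We consider $\gamma^*(q)+N(p)\to M(n)+N(p')$ and neglect quark and meson masses. The meson momentum $n$ is then light-like and defines the light cone for the GPDs. With $P=(p+p')/2$, $\Delta=p'-p=q-n$ and $t=\Delta^2$, we set

$$
X=2n\cdot\Delta=-(Q^2+t),\qquad \xi=-\frac{n\cdot\Delta}{2n\cdot P},\qquad u=\frac{\xi-x}{2\xi}. \tag{1}
$$

For momentum fractions, $\bar u=1-u$. The longitudinal polarization in the $(q,n)$ plane is $(q+2Q^2n/X)/Q$. By current conservation, the longitudinal amplitude is, up to a phase, $2eQ/(Q^2+t)$ times

$$
\mathcal M=\langle M(n)\,N(p')|\,n\cdot j(0)\,|N(p)\rangle . \tag{2}
$$

We denote the convolution of a kernel $T$ with the GPDs by

$$
\langle T\rangle=\frac1X\int_{-1}^1dx\;T(u-i0)\;\bar U(p')\Big[H\,\gamma\cdot n+E\,\frac{i\sigma^{\mu\nu}n_\mu\Delta_\nu}{2m_N}\Big]U(p). \tag{3}
$$

This applies to vector mesons. For pseudoscalar mesons one uses the axial counterpart with $\tilde H$ and $\tilde E$.

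We introduce spinors $|r\rangle$, $|r]$ with $\langle nr\rangle=[rn]=1$. An on-shell parton momentum is written as $p_i=x_i|i\rangle[i|$, with

$$
|i\rangle=|r\rangle+w_i|n\rangle,\qquad |i]=|r]+\bar w_i|n]. \tag{4}
$$

Here $x_i=2n\cdot p_i$, and $w_i$, $\bar w_i$ are the two complex transverse components of $p_i/x_i$. With $w_{ij}=w_i-w_j$ and $x_{ij}=x_i+x_j$, one has $\langle ij\rangle=w_{ij}$, $[ji]=\bar w_{ij}$ and $s_{ij}=2p_i\cdot p_j=x_ix_jw_{ij}\bar w_{ij}$.

### B. Conformal moments and their divergences

For an operator of spin $N$ we use the abbreviations

$$
\mathcal J=N(N+1),\quad \sigma=(-1)^{N-1},\quad S_N=\sum_{k=1}^N\frac1k,\quad \gamma_N=4S_N-3-\frac2{\mathcal J}. \tag{5}
$$

The polynomials $C_N(u)=C^{3/2}_{N-1}(2u-1)$ are orthogonal on $[0,1]$ with weight $u\bar u$, and their squared norm is $\nu_N=\mathcal J/[4(2N+1)]$. The conformal twist-two operator $O_N$, contracted with $n$, has the matrix element $X^N\langle C_N\rangle$. Its divergence is

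$$
K_N=N^2\,\Delta_{\mu_1}n_{\mu_2}\cdots n_{\mu_N}O_N^{\mu_1\dots\mu_N}. \tag{6}
$$

Shifting $|n\rangle\to|n\rangle+\epsilon|r\rangle$ and $|n]\to|n]+\bar\epsilon|r]$, one can write, for $\Delta=\sum p_i$,

$$
K_N=\sum_ix_i(\partial_\epsilon+Nw_i)(\partial_{\bar\epsilon}+N\bar w_i)\,O_N\Big|_{\epsilon=\bar\epsilon=0}. \tag{7}
$$

If $r$ is chosen so that $\Delta=Xr+(t/X)n$, the differential operator becomes $X\partial_\epsilon\partial_{\bar\epsilon}+N^2t/X$. The nucleon matrix element is therefore

$$
\mathcal K_N\equiv\frac{\langle p'|K_N|p\rangle}{X^N}=\frac{t\mathcal J+\mathcal D}{X}\,\langle C_N\rangle,\qquad \mathcal D=X^2\partial_\epsilon\partial_{\bar\epsilon}. \tag{8}
$$

For a fixed vector $a$, let $\hat a=n\cdot a/n\cdot\Delta$. Direct differentiation gives $\mathcal D\hat a=2a\cdot\Delta-2t\hat a$ and

$$
\mathcal D(\hat a\hat b)=\hat a\,\mathcal D\hat b+\hat b\,\mathcal D\hat a+2\big(\hat a\,b\cdot\Delta+\hat b\,a\cdot\Delta-t\hat a\hat b-a\cdot b\big).
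$$

With $\omega=1/\xi=-2\hat P$ and $4|P_\perp|^2=t-4m_N^2-t\omega^2$, it follows that

$$
\begin{aligned}
\mathcal D\,g(\omega)&=4\,\partial_\omega|P_\perp|^2\partial_\omega g,\\
\mathcal D\,[\hat a\,g(\omega)]&=4\hat a\,\partial_\omega^2\big(|P_\perp|^2g\big)+2(a\cdot\Delta)\,\partial_\omega(\omega g)+4(a\cdot P)\,\partial_\omega g .
\end{aligned}\tag{9}
$$

By the Gordon identity these two cases cover all four GPDs. The same $\xi$ derivatives occur in DVCS [9,11]. On a $t$-channel partial wave of angular momentum $J$, one has $\mathcal D=-tJ(J+1)$.

## III. Leading order amplitude for hard meson electroproduction

The meson contains a quark $a$ with momentum $zn$ and an antiquark $\bar b$ with momentum $\bar zn$. Its decay constant is $f$, and its distribution amplitude $\phi(z)$ is normalized to one. We take $a\ne b$, which excludes annihilation graphs. Flavor symmetry then gives the nonsinglet part of the neutral channels.

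Target partons are treated as outgoing: a quark $b$ with momentum $p_1$ and an antiquark $\bar a$ with momentum $p_2$. We work with one chirality, since the other follows by parity, and we drop the common spinor factor $\sqrt{x_1x_2}$.

Let the photon couple to the line $a$. In Eq. (2) both the photon vertex and the meson projector are $\not n$. A graph in which they are adjacent therefore vanishes. The one remaining graph gives

$$
\frac{\langle1|\gamma^\mu\not n\,\gamma_\mu(\not n+\not p_1)\not n|2]}{(p_1+\bar zn)^2\,(p_1+n)^2}=-2\,\frac{\langle1|\not n|2]}{\bar z\,x_1}. \tag{10}
$$

No expansion has been made. For arbitrary transverse momenta, the on-shell amplitude equals the matrix element of the twist-two light-ray operator with kernel $1/(\bar zx_1)$.

Restoring couplings and color factors, and adding the line $b$ by charge conjugation, we have

$$
\mathcal M=-\frac{2\pi\alpha_sC_Ff}{N_c}\int_0^1dz\,\phi(z)\big[e_a\,\mathcal A(z)-e_b\,\mathcal A^\times(\bar z)\big],\qquad
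\mathcal A(z)=\frac1{\bar z}\Big\langle\frac1u\Big\rangle+\langle p'|R|p\rangle . \tag{11}
$$

The superscript $\times$ denotes $u\leftrightarrow\bar u$. The first term of $\mathcal A$ reproduces the leading order amplitudes of Ref. [3]. By Eq. (10), the remainder $R$ vanishes on two-quark states. It is thus an operator of order $g$ with at least three fields. In particular, there is no correction of the Wandzura-Wilczek type in this frame.

## IV. Corrections to the leading order amplitude: quark-gluon correlations and soft overlap

### A. Three-parton amplitude

We add an outgoing target gluon with momentum $p_3$. Its polarizations are $e^+=|n\rangle[3|$ and $e^-=|3\rangle[n|$, so that $n\cdot e^\pm=0$. The gluon coupling, color matrix and polarization normalization are common to all terms and are omitted.

A light-ray operator with kernel $F(x_1,x_2)$ has the three-parton matrix element

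$$
-\frac{\eta^\pm}{s_{13}}F(x_{13},x_2)+\frac{\eta'^\pm}{s_{23}}F(x_1,x_{23}), \tag{12}
$$

where $\eta^+=x_1\bar w_{13}$, $\eta^-=x_{13}w_{13}$, $\eta'^+=x_{23}\bar w_{23}$ and $\eta'^-=x_2w_{23}$.

Seven graphs contribute to the hard amplitude. They are evaluated with $\langle A|\gamma^\mu|B]\langle C|\gamma_\mu|D]=2\langle AC\rangle[DB]$ and $(\not n+\not p_1+\not p_3)\not n|2]=x_1|1]+x_3|3]$. The denominators are

$$
D_q=x_{13}+s_{13},\qquad D_g=\bar zx_{13}+s_{13},\qquad D_{12}=\bar zx_{12}+s_{12}.
$$

After division by the factor $-2$ of Eq. (10), the graphs are as follows.

| Gluon emitted from | Color | Helicity $+$ | Helicity $-$ |
|---|---|---|---|
| (a) quark 1 | $C_F$ | $-\dfrac{x_{13}\eta^+}{s_{13}D_qD_g}$ | $-\dfrac{x_{13}\eta^-}{s_{13}D_qD_g}$ |
| (b) antiquark 2 | $C_F$ | $\dfrac{\eta'^+}{\bar zx_1s_{23}}$ | $\dfrac{\eta'^-}{\bar zx_1s_{23}}$ |
| (c) internal quark | $C_F$ | $-\dfrac{\eta^+}{\bar zx_1D_q}$ | $-\dfrac{\eta^-}{\bar zx_1D_q}$ |
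| (d) exchanged gluon | $\dfrac{N_c}2$ | $-\dfrac{\eta^+}{\bar zD_qD_g}$ | $-\dfrac{x_{13}\eta^-}{\bar zx_1D_qD_g}$ |
| (e) meson antiquark | $-\dfrac1{2N_c}$ | $-\dfrac{\eta^+}{\bar zD_qD_g}$ | $0$ |
| (f) meson quark, next to the exchange vertex | $-\dfrac1{2N_c}$ | $0$ | $\dfrac{\eta^-}{z\bar zx_1D_q}$ |
| (g) meson quark, next to the photon vertex | $-\dfrac1{2N_c}$ | $0$ | $-\dfrac{x_2w_{12}}{z\bar zx_1D_{12}}$ |

We write $N_c/2=C_F+1/(2N_c)$ and subtract Eq. (12) with $F=1/(\bar zx_1)$. The poles in $s_{13}$ and $s_{23}$ cancel, and

$$
R=R_{\rm out}-\frac{R_{\rm in}}{N_c^2-1}.
$$

Here $R_{\rm out}$ is the subtracted sum (a)+(b)+(c)+(d), and $R_{\rm in}$ is (e)+(f)+(g)−(d). One finds $R^+_{\rm in}=0$ and

$$
\begin{aligned}
R^+_{\rm out}&=-\frac{x_3\bar w_{13}}{\bar zx_{13}D_q}
&&\to\ -\frac{x_3\bar w_{13}}{\bar z\,x_{13}^2},\\
R^-_{\rm out}&=-\frac{x_3w_{13}}{\bar zx_1D_q}\Big(1+\frac{x_{13}}{D_g}\Big)
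&&\to\ -\frac{1+\bar z}{\bar z^2}\,\frac{x_3w_{13}}{x_1x_{13}},\\
R^-_{\rm in}&=\frac1{\bar zx_1}\Big[\frac{x_{13}w_{13}}{zD_q}+\frac{x_{13}^2w_{13}}{D_qD_g}-\frac{x_2w_{12}}{zD_{12}}\Big]
&&\to\ \frac1{z\bar z^2x_1}\Big[\frac{x_1w_1+x_2w_2}{x_{12}}-w_3\Big].
\end{aligned}\tag{13}
$$

The expressions on the left are exact at tree level. Those on the right are their twist-four parts, which are linear in the transverse momenta.

### B. Divergence of the twist-two operators

By the equations of motion, $K_N$ is also a quark-antiquark-gluon operator. We need its three-parton matrix element. We set $X=1$ and use the variables

$$
u=x_1,\qquad v=x_{13},\qquad h(u)=\bar u\,C_N(u),\qquad b=h',\qquad Y=(ub)'.
$$

The Gegenbauer equation then reads $ub'+2b=-\mathcal JC_N$.

The kernel of $O_N$ is $F(x_1,x_2)=x_{12}^{N-1}C_N(x_1/x_{12})$. Let $\theta_i=1-\epsilon w_i$, $\bar\theta_i=1-\bar\epsilon\bar w_i$ and $x_i'=x_i\theta_i\bar\theta_i$. For helicity $+$ and the shifted vector $n$, Eq. (12) becomes

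$$
-\frac{\theta_1^2\bar\theta_2}{\theta_3}\,\frac{F(x'_{13},x'_2)}{x_3w_{13}}+\frac{\theta_1}{\theta_3}\,\frac{x'_{23}F(x'_1,x'_{23})}{x_2x_3w_{23}}. \tag{14}
$$

Acting on either numerator, Eq. (7) gives a bilinear form in the differences of the $w_i$ and of the $\bar w_i$. The first form vanishes at $w_1=w_3$ and the second at $w_2=w_3$, because there the numerator reduces to the conserved two-quark matrix element. The poles therefore cancel, and the result does not depend on the $w_i$.

We may thus evaluate the first term at $w_2=w_3=\bar w_2=0$ and the second at $w_1=w_3=\bar w_1=0$. They give, respectively,

$$
-\frac1{x_3}\Big\{(x_1\bar w_1+x_3\bar w_3)\,[2b(v)+ub'(v)]-x_1\bar w_1\,Y(v)\Big\},
$$

$$
\frac1{x_3}\Big\{\bar w_2\,[\mathcal Jh(u)-ub(u)]-(x_2\bar w_2+x_3\bar w_3)\,\mathcal JC_N(u)\Big\}.
$$

The missing coefficient in each follows from invariance under a common shift of the $\bar w_i$. The sum is $K_N^+=\sum_ik_i\bar w_i$, with

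$$
k_1=u\Big[b'(v)-\frac{b(v)-b(u)}{v-u}\Big],\quad
k_3=-2[b(v)-b(u)]-u[b'(v)-b'(u)],\quad k_2=-k_1-k_3. \tag{15}
$$

By Eq. (12), $K_N^-$ is obtained from $-\sigma K_N^+$ by exchanging $1\leftrightarrow2$ and $\bar w\to w$. For example, $K_1=0$ and $K_2^+=-24x_3\bar w_{23}$.

### C. Kinematic projection

Operators in different conformal multiplets are orthogonal with respect to the free two-point function. The kinematic part of $R$ is thus its orthogonal projection on the $K_N$ [8]. Twist-four operators with four fields do not contribute to this projection at the present order.

The spectral density of the two-point function is the phase space integral of the product of matrix elements. In the variables $\sqrt{x_i}\,w_i$ the transverse phase space is a sphere, on which the average of $w_i\bar w_j$ is proportional to $\delta_{ij}/x_i-1$. For $A=\sum A_i\bar w_i$ and $B=\sum B_i\bar w_i$, with $\sum A_i=\sum B_i=0$, the scalar product is therefore

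$$
(A|B)=\int dx_1dx_2\;x_1x_2\sum_{i=1}^3\frac{A_iB_i}{x_i}. \tag{16}
$$

The integral runs over $x_i\ge0$, $\sum x_i=1$, and the two gluon helicities are to be added. As at leading twist, the conformal partial waves defined in this region are continued to physical skewness [12].

**The norm.** The norm of $K_N$ is proportional to the anomalous dimension $\gamma_*=\alpha_sC_F\gamma_N/2\pi$ [8,13]. We recall the argument. At separation $\zeta$, the two-point function of $O_N$ is proportional to $I^N/(\zeta^2)^{2N+2+\gamma_*}$, where $I=\langle n|\zeta|n']\langle n'|\zeta|n]$.

The divergence at one point replaces $I^N$ by $-\gamma_*N^2\langle n'|\zeta|n']I^{N-1}$. The divergence at the other point turns this into $\gamma_*\mathcal J^2I^{N-1}+O(\gamma_*^2)$. Both statements hold up to $N$-independent factors. For $n'=n$, the Fourier transforms of $I^{N-1}/(\zeta^2)^{2N+2}$ and $I^N/(\zeta^2)^{2N+2}$ have an $N$-independent ratio. Hence

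$$
(K_N|K_N)=\mathcal J^2\gamma_N\nu_N. \tag{17}
$$

The constant is fixed by $N=2$, for which Eqs. (15) and (16) give $72/5$ per helicity. For $N=3$ they give $900/7$ per helicity, as Eq. (17) requires.

**The overlaps.** We need three combinations of the coefficients (15):

$$
\begin{aligned}
x_3k_1/x_1-k_3&=Y(v)-Y(u),\\
x_3k_2-x_2k_3&=(2-u)[b(v)-b(u)]-u\bar u\,b'(u)+u\bar v\,b'(v),\\
-u\,k_3&=\partial_u\big\{u^2[b(u+x_3)-b(u)]\big\}\quad\text{at fixed }x_3 .
\end{aligned}\tag{18}
$$

The first one gives, after integration by parts,

$$
(K_N^+|R^+_{\rm out})=-\frac1{\bar z}\int_0^1dv\,\frac{\bar v}{v^2}\int_0^vdu\,u\,[Y(v)-Y(u)]=\frac1{\bar z}\int_0^1du\,h(u)\Big(\frac32+\ln u\Big). \tag{19}
$$

The overlap with $R^-_{\rm out}$ diverges when the momentum fraction of the target quark vanishes. We impose $x_1>\delta$ and set $L=\ln(1/\delta)$. After relabelling $1\leftrightarrow2$, the cutoff reads $\bar v>\delta$. In terms of the polynomial $\beta(u)=[b(1)-b(u)]/\bar u$, one finds for $\delta\to0$

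$$
\begin{aligned}
(K_N^-|R^-_{\rm out})&=\sigma\,\frac{1+\bar z}{\bar z^2}\int_0^1du\,\frac u{\bar u}\int_u^{1-\delta}\frac{dv}{\bar v}\,(x_3k_2-x_2k_3)\\
&=\sigma\,\frac{1+\bar z}{\bar z^2}\int_0^1du\,\beta(u)\Big[u^2L+(1+u^2)\ln\bar u+u+\frac32u^2\Big].
\end{aligned}\tag{20}
$$

In the second step we used $b(v)-b(u)=\bar u\beta(u)-\bar v\beta(v)$ and $b'=-(\bar u\beta)'$. The third line of Eq. (18) gives

$$
(K_N^-|R^-_{\rm in})=\frac{\sigma}{z\bar z^2}\int dx_1dx_3\,\frac{u\,k_3}{x_3\bar x_3}=-\frac\sigma{z\bar z^2}\int_0^1du\,u\,\beta(u). \tag{21}
$$

Since $2C_N$ is the derivative of the Legendre polynomial $P_N(2u-1)$, all remaining integrals follow from one Mellin transform. With $\varpi(s)=\prod_{k=1}^N(k-s)/(k+s)$,

$$
\int_0^1\!du\,\bar u^sC_N=\frac{\sigma+\varpi(s)}2,\qquad
\int_0^1\!du\,\bar u^s\beta=\frac{(\mathcal J+s-s^2)\,\varpi(s)-\mathcal J}{2s}+\frac\sigma2(\mathcal J+1-s). \tag{22}
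$$

Using their values and first derivatives at $s=0,1,2$, and $C_N(\bar u)=\sigma C_N(u)$, we obtain

$$
\begin{aligned}
(K_N^+|R^+_{\rm out})&=-\frac{\sigma\gamma_N}{4\bar z},\\
(K_N^-|R^-_{\rm out})&=-\frac{\sigma\gamma_N}4\,\frac{1+\bar z}{\bar z^2}\,\big[\mathcal J(L+1-2S_N)+1\big],\\
(K_N^-|R^-_{\rm in})&=\frac{\sigma}{4z\bar z^2}\,\big[\mathcal J\gamma_N+\mathcal J-2\sigma\big].
\end{aligned}\tag{23}
$$

For $N=2$ these are $2/(3\bar z)$, $4(1+\bar z)(L-11/6)/\bar z^2$ and $-6/(z\bar z^2)$. Direct integration with $K_2^+=-24x_3\bar w_{23}$ gives the same values.

Dividing by Eq. (17), we arrive at the kinematic twist-four amplitude:

$$
\boxed{
\begin{aligned}
\mathcal A(z)=\frac1{\bar z}\Big\langle\frac1u\Big\rangle+\sum_{N\ge2}(-1)^N\frac{2N+1}{\mathcal J^3}\,\mathcal K_N\,\bigg\{&\frac1{\bar z}+\frac{1+\bar z}{\bar z^2}\big[\mathcal J(L+1-2S_N)+1\big]\\
&+\frac1{N_c^2-1}\,\frac1{z\bar z^2}\Big[\mathcal J+\frac{\mathcal J-2\sigma}{\gamma_N}\Big]\bigg\}.
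\end{aligned}}\tag{24}
$$

The coefficient of $L$ involves the combination

$$
\mathcal W=\sum_{N\ge2}\sigma\,\frac{2N+1}{\mathcal J^2}\,\mathcal K_N. \tag{25}
$$

### D. Soft overlap mechanism

The divergence comes from the region where the exchanged gluon ceases to be hard. A standard way to estimate this region is a light-cone sum rule [14]. We apply it to a neutral vector meson with interpolating current $J^\nu=\sum_q\kappa_q\bar q\gamma^\nu q$, where $\sum\kappa_q^2=1$. Consider

$$
\Pi^\nu=i\int d^4\zeta\,e^{iq'\cdot\zeta}\langle p'|T\,J^\nu(\zeta)\;q'\!\cdot j(0)|p\rangle . \tag{26}
$$

The longitudinal meson contributes $fq'^\nu\mathcal M/(m_V^2-q'^2)$. We need the singularity of the tree-level correlator at $q'^2\to0$.

Our input is the operator product expansion of Braun, Ji and Manashov, Eq. (2.1) of Ref. [10], which includes the descendants of all twists. For one flavor and unit charges it has the form

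$$
T\,J^\nu(\zeta)j^\mu(0)=\frac1{i\pi^2}\sum_{N\ \rm even}\frac{i^{N-1}(2N+1)!}{(N+1)(N-1)!\,N!^2}\int_0^1d\alpha\,(\alpha\bar\alpha)^N\{\cdots\}. \tag{27}
$$

The braces contain the twist-two operator $\mathcal O^{(0)}$ and its divergences $\mathcal O^{(1)}$ and $\mathcal O^{(2)}$, located at $\alpha\zeta$. The matrix element of $\mathcal O^{(k)}$ is $e^{i\alpha\Delta\cdot\zeta}$ times a harmonic polynomial $E_{N-k}(\zeta)$ of degree $N-k$. In the normalization of Ref. [10],

$$
E_{N-1}(n)=i\,\frac{2^{2-N}N!\,(N-1)!}{(2N)!\,N^2}\,X^N\mathcal K_N. \tag{28}
$$

Let $\ell=q'+\alpha\Delta$. The Fourier transform of $1/\zeta^2$ is $G(\ell^2)=-4\pi^2i/\ell^2$, and that of $E_d(\zeta)/\zeta^2$ is $(-2i)^dE_d(\ell)\,G^{(d)}(\ell^2)$. For $1/\zeta^4$, one replaces $G^{(k)}$ by $-G^{(k-1)}/4$.

Since $\ell^2=q'^2+\alpha X+\alpha^2t$, a singularity at $q'^2=0$ can only come from $\alpha\to0$. The integral of $\alpha^aG^{(k)}$ contains $\ln(-q'^2)$ without a factor of $q'^2$ only if $a\le k$. A factor $q'\cdot\ell$ counts as one power of $\alpha$. For $a=k$ the logarithmic term is

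$$
I_k=4\pi^2i\,(-1)^kk!\,X^{-k-1}\ln(-q'^2),\qquad XI_{k+1}=-(k+1)I_k. \tag{29}
$$

Every term of the expansion has $a\ge k$. Equality occurs only in the following terms of the braces, written for $\alpha\to0$:

$$
\begin{aligned}
\zeta^\nu\bigg\{&-\frac{\partial_1^\mu}{\alpha\zeta^4}\,\mathcal O^{(0)}-\frac t{4N\zeta^2}\Big[\partial_1^\mu-\frac{\alpha\,\partial_2^\mu}{N+1}\Big]\mathcal O^{(0)}\\
&+\frac1{\zeta^2}\Big[\frac{N(N^2+N+2)}{4(N+1)(N+2)(N-1)}\frac{\partial_1^\mu}{\alpha}-\Big(\frac1{4(N+1)}+\frac N{2(N+2)(N-1)}\Big)\partial_2^\mu\Big]\mathcal O^{(1)}\bigg\}.
\end{aligned}\tag{30}
$$

On the polynomials, $\partial_1=\partial_\zeta+i\alpha\Delta$ and $\partial_2=-\partial_\zeta+i\bar\alpha\Delta$. After contraction with $q'_\mu$, and in units of $(-2i)^dq'^\nu E_d(q')$, there are three cases:

- $\alpha^{d-1}\zeta^\nu\partial_1^\mu E_d/\zeta^4$ gives $-(dI_{d-1}+XI_d)/4=0$.
- $\alpha^{d}\zeta^\nu\partial_1^\mu E_d/\zeta^2$ gives $dI_d+XI_{d+1}=-I_d$.
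- $\alpha^{d+1}\zeta^\nu\partial_2^\mu E_d/\zeta^2$ gives $XI_{d+1}=-(d+1)I_d$.

The terms with $\mathcal O^{(0)}$ therefore cancel. Those with $\mathcal O^{(1)}$ add up to $NI_{N-1}/[2(N+1)]$. Using Eq. (28), we find for each spin a logarithm $4(2N+1)\mathcal J^{-2}\mathcal K_N\,q'^\nu\ln(-q'^2)$, up to terms of order $q'^2\ln(-q'^2)$. The sum over even $N$ and over flavors is

$$
\Pi^\nu\big|_{\rm sing}=-q'^\nu\ln(-q'^2)\;2\sum_q\kappa_qe_q\big(\mathcal W_q-\mathcal W_q^\times\big). \tag{31}
$$

No expansion in $t/Q^2$ or $m_N^2/Q^2$ has been made. **The kinematic series for this coefficient terminates at twist four** when the hard scale is $Q^2+t$.

To turn Eq. (31) into an amplitude we assume quark-hadron duality below a threshold $s_0$, moment by moment. We divide by the lowest order sum rule for $f^2$, whose perturbative term is $-(N_c/12\pi^2)\ln(-q'^2)$. The threshold and the Borel parameter cancel in the ratio, which gives

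$$
\mathcal M_{\rm soft}=\frac{24\pi^2f}{N_c}\sum_q\kappa_qe_q\big(\mathcal W_q-\mathcal W_q^\times\big). \tag{32}
$$

The longitudinal correlator has no leading-twist term at tree level, by the Callan-Gross relation. The neglected dependence of the spectral density on $q'^2$ is therefore of order $s_0/Q^2$ relative to Eq. (32).

## V. Results and discussion

### A. The amplitude in terms of GPDs

We introduce the kernels

$$
T_0=\frac1u,\quad T_1=-\frac{\ln u}{\bar u},\quad T_2=\frac{\pi^2/6-{\rm Li}_2(\bar u)}u+\frac{\ln u}{\bar u},\quad U_0=\frac{1+\ln u}u,\quad U_1=-\frac{\ln^2u}{2\bar u}.
$$

They satisfy $-(u\bar uT_{k+1})''=T_k$ and $-(u\bar uU_1)''=U_0$. Since $-(u\bar uC_N)''=\mathcal JC_N$, Eq. (22) gives

$$
\int_0^1du\,u\bar u\,C_NT_k=\frac\sigma{2\mathcal J^k},\qquad \int_0^1du\,u\bar u\,C_NU_k=\frac\sigma{2\mathcal J^k}\Big(1-2S_N+\frac1{\mathcal J}\Big).
$$

Current conservation gives $\mathcal K_1=0$, so the sums can be extended to $N=1$. Using Eq. (8), we can rewrite Eq. (24) as

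$$
\mathcal A(z)=\frac{\langle T_0\rangle-\mathcal V}{\bar z}-\frac{1+\bar z}{\bar z^2}\,\big(L\,\mathcal W+\mathcal U\big)+\frac{\mathcal R}{(N_c^2-1)\,z\bar z^2}, \tag{33}
$$

$$
\mathcal W=-\frac{t\langle T_0\rangle+\mathcal D\langle T_1\rangle}{2(Q^2+t)},\qquad
\mathcal V=-\frac{t\langle T_1\rangle+\mathcal D\langle T_2\rangle}{2(Q^2+t)},\qquad
\mathcal U=-\frac{t\langle U_0\rangle+\mathcal D\langle U_1\rangle}{2(Q^2+t)}. \tag{34}
$$

The color-suppressed term $\mathcal R$ contains $1/\gamma_N$. We leave it as the series in the second line of Eq. (24).

The kernels are at most logarithmically more singular at $x=\xi$ than the leading one. The quantities (34) are finite if the convolutions are twice differentiable in $\xi$, the same condition as in DVCS. No transverse momentum distribution has to be modelled.

### B. Breakdown of collinear factorization

Equation (33) diverges in two ways. The factor $L$ comes from the target end point, and the integral of $\phi(z)/\bar z^2$ from the meson end point. If $\phi(z)\simeq c\,\bar z$ near $z=1$ and we cut off $\bar z>\delta'$, the graphs with charge $e_a$ contain

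$$
\mathcal M\supset e_a\,\frac{2\pi\alpha_sC_Ff}{N_c}\;c\;\mathcal W\,\ln\frac1\delta\,\ln\frac1{\delta'}. \tag{35}
$$

A distribution amplitude that vanishes faster does not help. The coefficient of $L\mathcal W$ is proportional to $\int dz\,\phi\,(1+\bar z)/\bar z^2$, which is positive for every nonnegative $\phi$.

The quantity $\mathcal W$ does not vanish identically. For instance, for a scalar target of mass $m$ with $\int dx\,xH=A(t)+\xi^2D(t)$, Eqs. (8) and (9) give

$$
\mathcal K_2=\frac{3\,[(4m^2-t)A-3tD]}{Q^2+t}. \tag{36}
$$

At $t=0$ this is fixed by the nonsinglet momentum fraction. Genuine twist-four operators and higher-twist meson amplitudes carry independent nonperturbative parameters, so they cannot cancel the divergence. The corrections in $t/Q^2$ and $m_N^2/Q^2$ therefore do not factorize in terms of twist-two GPDs and distribution amplitudes.

### C. Matching of the hard and soft terms

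Equations (24) and (31) were obtained by independent methods. The first uses three-parton graphs and the norm (17), and the second the conformal expansion of two currents. Both lead to the same $\mathcal W$, for every even $N$.

Their normalizations also agree. The evolution kernel of the distribution amplitude [15] is

$$
V(z',z)=\frac{\alpha_sC_F}{2\pi}\,\frac{\bar z'}{\bar z}\Big(1+\frac1{z'-z}\Big),\qquad z<z'.
$$

As $z'\to1$, it tends to $(\alpha_sC_F/2\pi)\,\bar z'(1+\bar z)/\bar z^2$. The direct term proportional to $L$ in Eq. (11), and the direct term of Eq. (32), are respectively

$$
e_a\frac{4\pi^2f}{N_c}\,\mathcal W\times\frac{\alpha_sC_F}{2\pi}\,L\int dz\,\phi(z)\frac{1+\bar z}{\bar z^2}
\qquad\text{and}\qquad
e_a\frac{4\pi^2f}{N_c}\,\mathcal W\times6 . \tag{37}
$$

In the first expression, the last factor is the end-point slope of $\phi$ generated by gluon exchange over a logarithmic interval $L$. In the second, it is the slope of the asymptotic amplitude $6z\bar z$ of the local current. The hard divergence is thus the evolution logarithm of the soft overlap term, with the correct sign and coefficient.

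### D. Size of the effect

Equation (32) receives contributions from all $x$ and has an imaginary part. In both respects it differs from the overlap model of Ref. [3]. It also has no factor of $\alpha_s$.

For the asymptotic distribution amplitude, it multiplies each partial wave $(N,J)$ of the leading quark exchange amplitude by

$$
1+\frac{2\pi}{\alpha_sC_F}\,\frac t{Q^2+t}\Big[1-\frac{J(J+1)}{N(N+1)}\Big]. \tag{38}
$$

The correction vanishes for $J=N$ and is largest for $J=0$, the wave to which the $D$-term contributes. With the value $\alpha_s=0.56$ used in Ref. [3], the prefactor is about $8.4$. For $J=0$, the correction then equals the leading term in magnitude at $-t/(Q^2+t)\approx0.12$. Sudakov logarithms, which are not included, may reduce this estimate.

### E. Limitations

Equations (13), (24) and (31) are lowest order results of perturbative QCD. Equations (32) and (38) rely in addition on duality, and we have not proved a factorization theorem for the end-point region. The finite parts of Eq. (24) refer to the stated cutoff and should not simply be added to Eq. (32).

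The order $\alpha_s$ calculation does not include gluon GPDs, chiral-odd terms or higher-twist meson amplitudes. The last of these contain the intrinsic transverse momentum in the meson. Finally, our longitudinal polarization refers to the $(q,n)$ plane. Rotating it to the $(q,p)$ plane mixes in the transverse photon amplitude at relative order $1/Q^2$.

## VI. Conclusion

We have calculated the finite-$t$ and target mass corrections to longitudinal meson electroproduction at twist four, for an arbitrary twist-two distribution amplitude. On-shell target quarks give no such correction, whatever their transverse momenta. The correction comes from the divergences of the twist-two operators and is given by Eqs. (24) and (33).

Unlike its counterpart in DVCS, it is end-point divergent. The double logarithm is controlled by a single combination $\mathcal W$ of twist-two GPDs. For neutral vector mesons the same combination gives the sum rule estimate of the soft overlap term, exactly in $t$ and $m_N^2$ and for all $x$. This term is enhanced by $1/\alpha_s$ relative to a hard power correction, and it should be taken into account when GPDs are extracted from meson data in the valence region.

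## References

1. J. C. Collins, L. Frankfurt and M. Strikman, Phys. Rev. D 56, 2982 (1997).
2. W. Chen, F. Feng, Y. Jia, Q.-T. Song, G. Tang and Z.-Y. Wang, arXiv:2604.28164.
3. M. Vanderhaeghen, P. A. M. Guichon and M. Guidal, Phys. Rev. D 60, 094017 (1999), hep-ph/9905372.
4. S. V. Goloskokov and P. Kroll, Eur. Phys. J. C 50, 829 (2007); arXiv:0906.0460.
5. M. Vänttinen, L. Mankiewicz and E. Stein, hep-ph/9810527; A. V. Belitsky, hep-ph/0307256.
6. L. Mankiewicz and G. Piller, Phys. Rev. D 61, 074013 (2000); I. V. Anikin and O. V. Teryaev, hep-ph/0211028; G. Duplančić, P. Kroll, K. Passek-K. and L. Szymanowski, arXiv:2312.13164.
7. K. Tanaka, arXiv:1703.02190; arXiv:1709.01063.
8. V. M. Braun and A. N. Manashov, arXiv:1108.2394; arXiv:1111.6765.
9. V. M. Braun, A. N. Manashov and B. Pirnay, arXiv:1205.3332; arXiv:1209.2559; V. M. Braun, A. N. Manashov, D. Müller and B. Pirnay, arXiv:1401.7621.
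10. V. M. Braun, Y. Ji and A. N. Manashov, arXiv:2211.04902, based on arXiv:2011.04533.
11. V. M. Braun, Y. Ji and A. N. Manashov, arXiv:2501.08185.
12. D. Müller and A. Schäfer, Nucl. Phys. B 739, 1 (2006).
13. D. Anselmi, Nucl. Phys. B 541, 323 (1999).
14. I. I. Balitsky, V. M. Braun and A. V. Kolesnichenko, Nucl. Phys. B 312, 509 (1989); V. M. Braun, A. Khodjamirian and M. Maul, Phys. Rev. D 61, 073004 (2000).
15. A. V. Efremov and A. V. Radyushkin, Phys. Lett. B 94, 245 (1980); G. P. Lepage and S. J. Brodsky, Phys. Rev. D 22, 2157 (1980).
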